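# Exact solution of the tensionless mirror TBA for Ramond-Ramond strings on $AdS_3\times S^3\times T^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** At leading order in the tension, the energies of Ramond-Ramond strings on $AdS_3\times S^3\times T^4$ follow from two nonlinear integral equations for the massless modes. We solve these equations by quadratures. This is done for any length $L$, any twist and any number of excitations, with the two auxiliary wings excited equally. Each solution determines a polynomial $P(u)$ of degree at most $L$, and the equations are equivalent to finitely many residue and period conditions on the curve $y^2=P^2-4$. We prove that a bounded twisted ground state exists precisely for twists $0<|\mu|<\pi/2$, that it is unique, and we find its energy in closed form at $L=1$. We also classify the untwisted solutions with quadratic $P$. There is exactly one for each positive even particle number $N$, and its energy grows like $\sqrt N$.

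## 1 Introduction

Ramond-Ramond (RR) backgrounds are hard to treat with worldsheet conformal field theory, and integrability is the main source of information on their spectrum. For $AdS_3\times S^3\times T^4$, the route from the Green-Schwarz action to the mirror thermodynamic Bethe ansatz (TBA) of [2] is reviewed in [1]. Among the questions left open there is the nature of the tensionless limit $h\to0$. In this limit the massless modes acquire energies of order $h$, and their wrapping corrections enter at the same order. Even the leading term therefore requires solving a TBA.

The small-tension equations were derived and solved numerically in [3, 4]. The TBA has since been amended in two ways. The factor $a(\gamma)$ was removed from the massless dressing phase [7, 8], and the twisted ground state indicated that there is a single massless Y-function [6]. With both changes the TBA yields the Quantum Spectral Curve [9, 10]. The tensionless limit with the amended phase was studied in [5], again numerically. The analytic results known to us concern small twist or large volume [6, 7], or states made of massive excitations [11].

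Here we show that the small-tension limit of the equations of [9] can be solved exactly at finite length, with all massless wrapping included. The main result is Theorem 4, which replaces the integral equations by a finite-dimensional problem on a hyperelliptic curve.

Two ingredients have antecedents in other settings. The functional relations behind the equations are of affine $D_4$ type, as in Fateev's model [13]; the relativistic limit of the massless $AdS_3$ TBA was studied in [14]. Recurrences of affine type are known to have a conserved quantity which linearises them [15], and our $P$ is a twisted version of it. Moreover, our period conditions resemble those of quantum mirror curves at $\hbar=2\pi$ [16]. What we add is the proof that the conserved quantity is a polynomial, and the resulting solution of the TBA.

In section 2 we state the equations, and in section 3 we solve them. Sections 4 and 5 treat the twisted ground state and the shortest untwisted states. We conclude in section 6.

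## 2 The mirror TBA at small tension

In this section we fix the system to be solved and rewrite it as a boundary-value problem. The passage to $h\to0$ is taken from the literature. All our theorems are statements about the limiting equations.

### 2.1 The equations

Let $\mu\in(-\pi,\pi]$ be the twist, and set

$$c=\cos\mu,\qquad s=\sin\mu,\qquad F(Y)=1-2cY+Y^2,\qquad K(\gamma)=\frac1{2\pi\cosh\gamma}.$$

The kernel $K$ is positive and its integral is $1/2$. A massless mirror particle of rapidity $\theta$ has energy $\tilde H=-\log\tanh^2(\theta/2)$ and momentum $\tilde p=-2h/\sinh\theta$.

**Ground state.** We start from eqs. (2.12)–(2.16) of [9]. According to [3, 4], the massive Y-functions and the Beisert-Eden-Staudacher part of the massless kernel drop out as $h\to0$. The auxiliary functions then obey $Y_+^{(\alpha)}=1/Y_-^{(\alpha)}\equiv Y$. The massless kernel reduces to that of the squared sine-Gordon factor, which is $2K*K$. This leaves

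$$
\begin{aligned}
\log Y&=K*\log(1+Y_0),\\
\log Y_0&=-L\tilde H+2K*K*\log(1+Y_0)+K*\log\frac{F(Y)^2}{Y^2}.
\end{aligned}\tag{2.1}
$$

By the first equation, the double convolution cancels against the factor $Y^{-2}$. As a check, restoring $a(\gamma)$, whose kernel is $K$, and doubling the massless species gives the convolution terms of eq. (20) of [3] at $\mu=0$.

**Excited states.** Contour deformation [12] adds a term $\log\tanh$ for every singularity that crosses a contour. We take the same auxiliary roots in the two wings $\alpha=1,2$, so that $Y_0=T^2$ with

$$
\begin{aligned}
Y(\gamma)&=\varepsilon\prod_{j=1}^N\tanh\frac{\gamma-\gamma_j}{2}\;\exp\big[K*\log(1+T^2)\big](\gamma),\\
T(\theta)&=\pm\tanh^L\frac\theta2\,\prod_{k=1}^M\tanh\frac{\theta-\theta_k}{2}\;\exp\big[K*\log F(Y)\big](\theta).
\end{aligned}\tag{2.2}
$$

Here $L\ge1$ is an integer, $\varepsilon=\pm1$, and the sign of $T$ is immaterial. The massless roots $\gamma_j$ and the auxiliary roots $\theta_k\ne0$ lie in the strip $|\mathrm{Im}|<\pi/2$. Each set is closed under complex conjugation. The exact Bethe equations are

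$$1+T\big(\gamma_j-\tfrac{i\pi}2\big)^2=0\quad(\mathrm{Im}\,\gamma_j\ge0),\qquad F\big(Y(\theta_k+\tfrac{i\pi}2)\big)=0\quad(\mathrm{Im}\,\theta_k\le0).\tag{2.3}$$

At a repeated root, the order of vanishing must be at least the multiplicity. The energy is

$$E=\sum_{j=1}^N\frac{2h}{\cosh\gamma_j}-\frac h\pi\int_{-\infty}^{\infty}d\theta\,\frac{\cosh\theta}{\sinh^2\theta}\,\log(1+T^2).\tag{2.4}$$

By a *solution* we mean bounded real functions $Y,T$ on the real line which satisfy (2.2) and (2.3), with absolutely convergent convolutions. States of the kind considered in [3, 4] have real $\gamma_j$ and $M=0$.

### 2.2 Analytic properties

**Lemma 1.** *Every solution has $c\neq0$, $\varepsilon=\operatorname{sgn}c$ and $N$ even. Moreover $Y(\gamma)\to1/c$ as $\gamma\to\pm\infty$.*

*Proof.* Consider one end of the real line. Let $\sigma$ be the sign of $Y$ there, and let $m_-\le m_+$ be the lower and upper limits of $|Y|$. By (2.2), $m_-\ge1$. The function $F(\sigma m)$ increases for $m\ge1$.

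The second equation of (2.2) gives $\limsup T^2\le F(\sigma m_+)$. The first then gives $m_+^2\le1+F(\sigma m_+)$, that is $\sigma c\,m_+\le1$. If $\sigma c=1$, this already shows $|Y|\to1$. Otherwise $F(\sigma m_-)>0$, and the same estimates from below give $\sigma c\,m_-\ge1$.

In both cases $\sigma c>0$ and $Y\to1/c$. The signs at the two ends are $\varepsilon$ and $(-1)^N\varepsilon$. ∎

The equations are invariant under $\mu\to-\mu$ and under $(Y,c,\varepsilon)\to(-Y,-c,-\varepsilon)$. We may therefore assume $0\le\mu<\pi/2$ and $\varepsilon=1$.

**The $u$-plane.** For real $v$, the function $\exp(K*v)$ is the *outer function* of the strip $|\mathrm{Im}\,\gamma|<\pi/2$ with boundary modulus $e^{v/2}$. This means that the logarithm of its modulus is the Poisson integral of $v/2$. Suppose that near a boundary point $e^{v}=|g|^2$ with $g$ holomorphic. Then the outer function extends holomorphically across that point, by reflection of its ratio with $g$.

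This applies to (2.2), because $1+T^2=|T+i|^2$ and $F(Y)=|Y-e^{i\mu}|^2$ on the real line. The products of hyperbolic tangents have modulus one on the boundary, and their modulus tends to one at both ends of the strip.

We place both functions on one plane by setting

$$u=2\tanh\gamma=2\coth\theta,\qquad \gamma=\theta+\frac{i\pi}2=\frac12\log\frac{2+u}{2-u}.$$

The upper half-plane $\mathbb H$ corresponds to $0<\mathrm{Im}\,\gamma<\pi/2$. Real $\gamma$ gives $I=(-2,2)$, and real $\theta$ gives $J=\{u\in\mathbb R:|u|>2\}\cup\{\infty\}$. Hence $Y$ and $T$ are bounded and holomorphic in $\mathbb H$. They extend across $I$ and $J$, and satisfy

$$Y=\bar Y,\quad|T|^2=F(Y)\quad\text{on }I;\qquad\quad T=\bar T,\quad|Y|^2=1+T^2\quad\text{on }J.\tag{2.5}$$

Also, $Y$ is bounded away from zero near $u=\pm2$, and $T$ has a zero of order $L$ at infinity.

**Energy.** Since $\log(1+T^2)=O(\theta^2)$, we may differentiate (2.2) under the integral as $\gamma\to i\pi/2$. Comparison with (2.4) gives $E=2ih\,\partial_\gamma\log Y(i\pi/2)$, or equivalently

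$$Y=Y_\infty\Big(1-\frac{iE}{hu}+O(u^{-2})\Big),\qquad|Y_\infty|=1.\tag{2.6}$$

The same formula without the derivative gives $Y_\infty^2=e^{ip_{\rm tot}}$, where $p_{\rm tot}$ is the total worldsheet momentum. Level matching thus reads $Y_\infty=\pm1$. We do not need to impose it.

## 3 The spectral curve

We first find a polynomial invariant of (2.5). It turns the boundary conditions into linear ones, which we then diagonalise on a hyperelliptic curve.

### 3.1 A polynomial invariant

**Proposition 2.** *For every solution, the function*

$$P(u)=\frac{Y^2+T^2-2cY+1}{YT}\tag{3.1}$$

*is a real polynomial of degree $d\le L$, and $|P(\pm2)|\le2s$.*

*Proof.* The Bethe equations (2.3) cancel the poles at the roots. The only other finite zeros of $YT$ are zeros of $T$ on $I$. There $F(Y)=|T|^2$ vanishes to twice the order, so $P$ is again regular. By (2.5),

$$PY=T+\bar T\quad\text{on }I,\qquad PT=Y+\bar Y-2c\quad\text{on }J.\tag{3.2}$$

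So $P$ is real on both, and it extends by reflection to $\mathbb C\setminus\{\pm2\}$.

The function $PT=Y-2c+(1+T^2)/Y$ is bounded in $\mathbb H$, and hence in the whole $\theta$-strip. In particular $P=O(u^L)$.

It remains to control $u=\pm2$. Write $T=BO$, where $B$ is the product of hyperbolic tangents and $O$ is outer. Then $BP=PT/O$. By (3.2) and Lemma 1, its values on the boundary of the $\theta$-strip are bounded. Smirnov's theorem [17] states that the quotient of a bounded holomorphic function by a bounded outer function is bounded whenever its boundary values are. Hence the singularities of $P$ at $\pm2$ are removable.

Finally, on $I$ we have $|P|\le2|T|/|Y|$, which tends to $2s$ at both ends. ∎

### 3.2 Diagonalising the boundary conditions

Introduce the curve

$$y^2=P(u)^2-4,\qquad P=\lambda+\lambda^{-1},\qquad y=\lambda-\lambda^{-1},$$

passing to its normalisation if it is singular. For a function on the curve, write $G^*(u,\lambda)=G(u,1/\lambda)$ and $G^\dagger(u,\lambda)=\overline{G(\bar u,\bar\lambda)}$. Over $\mathbb H$ define

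$$G=y\,(T-\lambda Y)-2c.\tag{3.3}$$

This can be inverted:

$$Y=-\frac{G+G^*+4c}{y^2},\qquad T=\frac{PY}2+\frac{G-G^*}{2y}=-\frac{\lambda^{-1}G+\lambda G^*+2cP}{y^2}.\tag{3.4}$$

Multiplying out gives $GG^*=P^2-4s^2-y^2(Y^2+T^2-PYT-2cY+1)$. Therefore (3.1) is equivalent to

$$GG^*=P^2-4s^2.\tag{3.5}$$

Given (3.1), the conditions (2.5) are equivalent to linear ones:

$$(\bar Y,\bar T)=(Y,\,PY-T)\ \text{ on }I,\qquad(\bar Y,\bar T)=(2c+PT-Y,\,T)\ \text{ on }J.$$

Substitute these in (3.3), and use $1-\lambda P=-\lambda^2$ and $1+\lambda y=\lambda^2$. They become

$$G^\dagger=G^*\quad\text{on }I,\qquad G^\dagger=\lambda^2G^*\quad\text{on }J.\tag{3.6}$$

Since $|P(\pm2)|<2$, near $u=\pm2$ we can write $\lambda=e^{i\varphi(u)}$ on either sheet. Here $\varphi$ is holomorphic, it is real for real $u$, and $0<|\varphi|<\pi$.

**Lemma 3.** *The polynomial $P$ is not constant, and $P(\pm2)^2=4s^2$. At each of the four points over $u=\pm2$, the function $g=e^{-2\varphi\gamma/\pi}G$ is holomorphic. There $G\sim\mathrm{const}\cdot(2\mp u)^\nu$, with*

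$$\nu>0,\qquad e^{2\pi i\nu}=\lambda^{\mp2}.\tag{3.7}$$

*Proof.* For $|\lambda|=1$, (3.6) says that $G$ is real on $I$ and that $G/\lambda$ is real on $J$. So $g$ is real on both, and extends to a punctured disc. It grows at most like $|u\mp2|^{-|\varphi|/\pi}$, so the singularity is removable.

If $P$ were constant, $g$ would be holomorphic on the whole sphere and hence constant. Boundedness of $G$ would then force $G=G^*=0$. Then $T$ would be constant, hence zero, which contradicts (2.2).

By (3.5), $G$ is therefore not identically zero, and $\nu=\operatorname{ord}g\mp\varphi/\pi$. This is non-negative and not an integer, which gives (3.7). Both $G$ and $G^*$ thus vanish at $\pm2$, and (3.5) gives $P(\pm2)^2=4s^2$. ∎

### 3.3 Quantisation conditions

Cut the $u$-plane along $J$, keep both lips of each cut, and remove $\pm2$ and $\infty$. On this domain $\gamma(u)$ is single-valued. Let $\mathcal C$ be the part of the curve lying over it. It is connected, because $P^2-4$ is not a square.

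Let $P$ be a real polynomial of degree $d\ge1$, and let $r$ be a real rational function with $r=O(u^{d-2})$ at infinity. Define

$$f=\frac2\pi\,\gamma P'+r,\qquad\Omega=\Big(\frac{PP'}{P^2-4s^2}-\frac{if}{y}\Big)du.\tag{3.8}$$

We call the pair $(P,r)$ *admissible* if the following conditions hold.

- **(Q1)** On $\mathcal C$, the form $\Omega$ has at most simple poles, with non-negative integer residues. The ratio $r/P'$ is finite wherever $y=0$.
- **(Q2)** At each point over $u=\pm2$, $\Omega=\big(\frac{\nu}{u\mp2}+O(\log|u\mp2|)\big)du$, with $\nu$ obeying (3.7).
- **(Q3)** Along any path in $\mathcal C$ between points with $y=0$, the integral of $\Omega$ lies in $2\pi i\,\mathbb Z$.

The residues of $\Omega$ on the two sheets add up to the order of vanishing of $P^2-4s^2$. So (Q2) implies $P(\pm2)^2=4s^2$, and $r$ has at most simple poles, located at roots of $P^2-4s^2$.

**Theorem 4.** *Let $0\le\mu<\pi/2$. The solutions of (2.2)–(2.3), with arbitrary $L$, $N$ and $M$, are in one-to-one correspondence with the admissible pairs $(P,r)$. In $\mathbb H$ they are given by (3.4), with*

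$$G=-2c\,\exp\int\Omega,\tag{3.9}$$

*where the integral starts at any point with $y=0$. The energy is*

$$E=-h\Big(\frac{4d}\pi+\lim_{u\to\infty}\frac{u^2\,r(u)}{P(u)}\Big).\tag{3.10}$$

*One has $L=d$ unless $Y_\infty=e^{\pm i\mu}$, in which case $L>d$.*

**From a solution to a pair.** The expression

$$\omega=\frac y2\,\partial_u\log\frac G{G^*}$$

is invariant under $\lambda\to1/\lambda$, so it is a meromorphic function of $u$. Since $\partial_u\log\lambda=P'/y$, (3.6) gives $\mathrm{Re}\,\omega=0$ on $I$ and $\mathrm{Re}\,\omega=P'$ on $J$. Hence

$$r=i\omega-\frac2\pi\gamma P'$$

is real on both, and extends meromorphically to $\mathbb C\setminus\{\pm2\}$. Near $\pm2$, insert $G=e^{2\varphi\gamma/\pi}g$ and use $y\varphi'=-iP'$. The terms proportional to $\gamma$ cancel, and $r$ has at most a simple pole.

Near infinity, on the sheet where $\lambda\sim P$, eqs. (3.3) and (3.5) give $G/G^*=\lambda^2Y^2\big(1+O(u^{-2d})\big)$. By (2.6),

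$$\omega=P'+\frac{iE}{h}\frac{P}{u^2}+O(u^{d-3}).$$

Using $\gamma=i\pi/2+2/u+O(u^{-3})$, we obtain

$$r=-\Big(\frac Eh+\frac{4d}\pi\Big)\frac P{u^2}+O(u^{d-3}).$$

Thus $r$ is rational with the required growth, and (3.10) holds.

By (3.6), setting $G=G^{\dagger*}$ over the lower half-plane extends $G$ holomorphically to $\mathcal C$. By (3.5), $d\log G=\Omega$. The residues of $\Omega$ are then orders of zeros of $G$. Condition (Q2) is Lemma 3, and (Q3) holds because $G=-2c$ wherever $y=0$.

Finally, near a point with $y=0$, the sum $G+G^*$ is a nonvanishing holomorphic function of $u$, while $G-G^*=y(2T-PY)$. So $\frac12\log(G/G^*)=y\,k(u)$ with $k$ holomorphic. Then $\omega=PP'k+y^2k'$ is divisible by $P'$ there, which completes (Q1).

The statement about $L$ follows from $PT\to Y_\infty+Y_\infty^{-1}-2c$.

**From a pair to a solution.** We proceed in four steps.

*Regularity.* By (Q1) and (Q3), eq. (3.9) defines a holomorphic function on $\mathcal C$ which equals $-2c$ wherever $y=0$. The two sides of (3.5) have the same logarithmic derivative and agree at $y=0$, so (3.5) holds.

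Near a point with $y=0$, write $G=-\sqrt{P^2-4s^2}\,e^{\chi}$ and $G^*=-\sqrt{P^2-4s^2}\,e^{-\chi}$. We have $\chi=O(y)$, because $f/P'$ is finite and $dP/y=dy/P$. Hence $G+G^*+4c=O(y^2)$ and $G-G^*=O(y)$. So (3.4) defines holomorphic functions $Y,T$ in $\mathbb H$. They extend across the real axis away from $\pm2$, and they obey

$$1+T^2=Y(2c+PT-Y),\qquad\text{equivalently}\qquad F(Y)=T(PY-T).\tag{3.11}$$

*Boundary conditions.* Since $P$ and $r$ are real, $G^\dagger$ and $G^*$ have the same logarithmic derivative on $\mathcal C$. They agree at $y=0$, so they are equal. This gives (3.6) on $I$.

By (Q2), $d\log(e^{-2\varphi\gamma/\pi}G)$ is meromorphic at $\pm2$, with at most a simple pole of integer residue. So $e^{-2\varphi\gamma/\pi}G$ is meromorphic there. It is real on $I$, and therefore also on the adjacent part of $J$. This gives (3.6) on $J$ near $\pm2$. By analyticity, (2.5) holds on all of $I$ and $J$.

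*Asymptotics.* At infinity, on the sheet $\lambda\sim P$, we have $\Omega=(2d/u+O(u^{-2}))\,du$. So $G$ has a pole of order $2d$ and $G^*$ is regular. Then $Y$ is regular there, and $T=Y/\lambda-(G^*+2c)/y=O(u^{-d})$.

At $\pm2$ both $G$ and $G^*$ vanish, so $Y\to1/c$ and $T^2\to\tan^2\mu$. If $\mu=0$, the exponents $\nu,\nu^*$ on the two sheets are half-odd integers, and $\nu+\nu^*=2\operatorname{ord}P$. They are therefore distinct, and the last form of (3.4) gives

$$T\sim C\,(2\mp u)^{\min(\nu,\nu^*)},\qquad C\ne0.\tag{3.12}$$

*The integral equations.* Reflect $Y$ across $I$ and $T$ across $J$. Each is now bounded in its strip and has finitely many zeros. Divide out the interior zeros by hyperbolic tangents. The logarithm of the modulus of each quotient is harmonic, grows at most linearly, and has finitely many logarithmic singularities on the boundary. It thus equals its Poisson integral. With (2.5), this is (2.2), where $L$ is the order of the zero of $T$ at infinity. The Bethe equations (2.3) follow from (3.11).

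The two constructions are inverse to one another, because (3.3) and (3.4) are. ∎

*Remark.* For given $d$ and generic $P$, the conditions (Q1) and (Q2) fix the pole part of $r$ up to finitely many choices. The unknowns are then $d-1$ coefficients of $P$ and $d-1$ coefficients of the polynomial part of $r$. This matches the $2d-2$ cycles of a curve of genus $d-1$. The number of unknowns does not depend on the number of excitations.

## 4 The twisted ground state

The ground state has $N=M=0$ and $\varepsilon=1$. Its existence follows from a contraction argument, a standard tool for TBA equations (see e.g. [18]).

**Proposition 5.** *Let $L\ge1$ and $0<\mu\le\pi$. A bounded ground-state solution exists if and only if $\mu<\pi/2$. It is then unique, up to the sign of $T$.*

*Proof.* Lemma 1 excludes $c\le0$, so let $c>0$. Any solution has $Y\ge1$. Its supremum $m$ obeys $m^2\le1+F(m)$, so $Y\le1/c$.

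Consider the continuous functions with $0\le\log Y\le\log(1/c)$. For these, the second equation of (2.2) gives $T^2\le F(1/c)=\tan^2\mu$. The first equation then returns a function in the same set. On this set,

$$0\le\frac{d\log F}{d\log Y}=\frac{2Y(Y-c)}{F(Y)}\le2,\qquad0\le\frac{d\log(1+T^2)}{d\log|T|}\le2s^2.$$

Each convolution contributes a factor $1/2$. The iteration is therefore a contraction in the supremum norm, with constant $s^2<1$. ∎

**The case $L=1$.** Here $d=1$, and Lemma 3 gives $P=su$ up to sign. The exponents at each endpoint add up to one. On the sheet with $\mathrm{Im}\,\lambda>0$ we have $\varphi(\pm2)=\pi/2\mp\mu$ and $y(\pm2)=2ic$. So (3.7) gives $\nu=\frac12+\frac\mu\pi$ at both endpoints.

On the other hand, (3.8) gives $\nu=\frac12-\frac1{2c}\operatorname{Res}r$. Hence $r=-4c\mu u/\big(\pi(u^2-4)\big)$, and (3.10) yields

$$E=-\frac{4h}\pi\,\big(1-\mu\cot\mu\big).\tag{4.1}$$

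As a check, at small twist (2.2) gives $T^2\simeq\mu^2\tanh^2(\theta/2)$. Then (2.4) gives $E\simeq-4h\mu^2/(3\pi)$, in agreement with (4.1).

## 5 The shortest untwisted states

We now set $\mu=0$. Then $P(\pm2)=0$, so $L\ge d\ge2$. If moreover $Y_\infty=1$, then $PT=\big((Y-1)^2+T^2\big)/Y=O(u^{-2})$, so $L\ge d+2\ge4$. The case $d=2$ therefore contains every solution with $L=2$, and every solution with $L\le4$ and $Y_\infty=1$. We solve it completely.

For $\kappa>1/2$ define

$$a=\sqrt{4+2/\kappa},\qquad b=\sqrt{4-2/\kappa},\qquad u_\pm=\sqrt{4\pm t},\qquad t=\frac2\kappa\sin\alpha.$$

Let $\langle\cdot\rangle$ denote the average over $0<\alpha<\pi/2$, and set

$$q(\kappa)=-1-\frac{\Big\langle\frac{4\kappa}\pi\log\frac{(2+u_+)(2+u_-)}{t}-\frac2{u_++u_-}\Big\rangle}{\big\langle u_+^{-1}+u_-^{-1}\big\rangle},\tag{5.1}$$

$$n(\kappa)=-\frac1{\pi\kappa}\int_0^b\frac{f\,du}{\sqrt{(a^2-u^2)(b^2-u^2)}},\qquad f=\frac{4\kappa}\pi\,u\gamma+\frac4{4-u^2}+q(\kappa).\tag{5.2}$$

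**Theorem 6.** *For each integer $n\ge1$, the equation $n(\kappa)=n$ has a unique root $\kappa_n>1/2$. Up to the sign of $T$, the untwisted solutions with $d=2$ are exactly those with $P=\kappa_n(u^2-4)$ and $f$ as in (5.2).*

*The $n$-th solution has $N=2n$ distinct real massless roots and $Y_\infty=(-1)^n$. Its length is $L=2$ for odd $n$ and $L=4$ for even $n$, and $M=2n-L$. Its energy is*

$$E_n=-h\Big(\frac8\pi+\frac{q(\kappa_n)}{\kappa_n}\Big),\qquad \frac{E_n}h=4\sqrt{2n}-\frac8\pi+O(n^{-1/2})\quad\text{as }n\to\infty.\tag{5.3}$$

In particular, $n=1$ is a two-particle state at $L=2$, and $n=2$ is a four-particle state at $L=4$. Neither has auxiliary roots. We prove the theorem in five steps.

**The range of $\kappa$.** Up to sign, $P=\kappa(u^2-4)$ with $\kappa>0$. By (Q2), the exponents at each endpoint are $\frac12$ and $\frac32$. Hence

$$r=q+\frac{\rho_+}{u-2}+\frac{\rho_-}{u+2},\qquad q\in\mathbb R,\quad\rho_\pm\in\{1,-1\}.$$

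On $I$ we have $P<0$, $\mathrm{Re}\,T=PY/2$ and $|T|=|1-Y|$. It follows that $T\ne0$ on $I$, and that $T$ can be real and positive only where $|P|>2$. By (3.12), $T$ vanishes like a square root at each end, and there $T/|T|$ tends to $i$ or $-i$.

Let $\Delta$ be the increase of $\arg T$ along $I$. The argument principle in the $\theta$-strip gives

$$L+M=\Delta/\pi-1.\tag{5.4}$$

If $\kappa\le1/2$, then $|P|\le2$ on $I$ and so $|\Delta|\le\pi$. This is impossible. Thus $\kappa>1/2$, and the branch points are $\pm a$ and $\pm b$.

**The periods.** By reality, (Q3) needs to be imposed only on the paths $b\to a$, $-b\to-a$ and $-b\to b$, and only on one sheet. Take the first path above $u=2$, with $y=i\sqrt{4-P^2}$. The imaginary part of $\int\Omega$ receives:

- $-\pi$ from $P'/P$;
- $-\pi/2$ from $\mathrm{Im}\,\gamma=\pi/2$ on $(2,a)$;
- $\pi\rho_+/2$ from the pole of $r$.

Hence $\rho_+=-1$, and the total is $-2\pi$. By reflection, $\rho_-=1$. So $f$ has the form (5.2). It is even, which implies $Y(-\bar u)=\overline{Y(u)}$ and $T(-\bar u)=\overline{T(u)}$.

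The real part of the same integral gives

$$\mathrm{p.v.}\int_b^a\frac{\mathrm{Re}f\;du}{\sqrt{4-P^2}}=0.$$

Pairing the points $u_\pm$, at which $P=\pm2\sin\alpha$, turns this into (5.1). The path $-b\to b$ gives $n(\kappa)\in\mathbb Z$.

**Monotonicity.** We first show that $q<-1$. The logarithm in (5.1) equals $\operatorname{artanh}(2/u_+)+\operatorname{artanh}(u_-/2)$. This is at least $2^{-1/2}+\sqrt{1-\sin\alpha}$, and $\langle\sqrt{1-\sin\alpha}\rangle=4(\sqrt2-1)/\pi>\frac12$. Also $u_++u_-\ge\sqrt8$. So the numerator in (5.1) exceeds $\frac2\pi\big(2^{-1/2}+\frac12\big)-2^{-1/2}$, which is positive.

Let $A$ and $B$ be the cycles surrounding the paths $b\to a$ and $-b\to b$. The $A$-period of $f\,du/y$ does not depend on $\kappa$, and its $B$-period is $\pm4\pi n(\kappa)$. Use $\partial_\kappa(P'/y)=\partial_u(\partial_\kappa P/y)$ and integrate by parts. Up to an exact form,

$$\partial_\kappa\Big(\frac{f\,du}y\Big)=\Big[\frac{q'(\kappa)+4/\pi}{y}-\Big(\frac q\kappa-\frac4P\Big)\frac{P^2}{y^3}\Big]du.$$

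This is a differential of the second kind with vanishing $A$-period. Its product with $\int du/y$ has residue $-(q/\kappa-4/P)/P'^2$ at each branch point. The four residues add up to

$$-\frac{4(q+1)}{\kappa^3a^2b^2}\ne0.$$

By Riemann's bilinear relation, its $B$-period is nonzero. Hence $n'(\kappa)\neq0$.

**Limits.** As $\kappa\to1/2$, the denominator in (5.1) diverges and the numerator stays bounded, so $q\to-1$. Since $b\to0$ and $f(0)=q+1$, we get $n(\kappa)\to0$.

As $\kappa\to\infty$, (5.1) gives $q/\kappa=-4\ell/\pi+O(1/\kappa)$, with $\ell=\log16\kappa$. Define $\gamma_b>0$ by $\cosh^2\gamma_b=2\kappa$. In the variable $\gamma$,

$$n(\kappa)=\frac1{2\pi}\int_0^{\gamma_b}\frac{\frac4\pi(\ell-2\gamma\tanh\gamma)-\kappa^{-1}\cosh^2\gamma+O(1/\kappa)}{\sqrt{1-\cosh^4\gamma/\cosh^4\gamma_b}}\,d\gamma.$$

We have $\ell=2\gamma_b+O(1)$ and $\cosh\gamma/\cosh\gamma_b\le2e^{\gamma-\gamma_b}$. So we may replace $\tanh\gamma$ and the square root by one, and drop the last two terms of the numerator, with a total error $O(1)$. This gives $n(\kappa)=\ell^2/(2\pi^2)+O(1)$.

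Thus $n(\kappa)$ increases from $0$ to $\infty$, and each $\kappa_n$ exists and is unique. Both formulae in (5.3) now follow from (3.10).

**Counting the roots.** On $(-b,b)$ we have $G=Pe^{i\psi}$ with $\psi$ real. The phase $\psi$ runs between two multiples of $2\pi$ which differ by $2\pi n$. By (3.4),

$$Y=-\frac{2P\cos\psi+4}{y^2},\qquad T=\frac{PY}2+\frac{iP\sin\psi}y.$$

At even multiples of $\pi$, $Y>0$ and $T<0$. At odd multiples, $Y<0$ and $T>0$. Since $Y(\pm2)=1$, the function $Y$ has at least $2n$ distinct zeros on $I$. The net number of times that $T$ crosses the positive axis is $n$. So $|\Delta|\le(2n+1)\pi$, and (5.4) gives $L+M\le2n$.

On $(a,\infty)$, with $\lambda>1$, write $w=G/(\lambda P)=-e^{i\eta}$, where $\eta$ is real and $\eta(a)=0$. Then

$$T=-\frac{4P\sin^2(\eta/2)}{y^2},\qquad Y=\frac{P^2\cos\eta-4+iPy\sin\eta}{y^2}.\tag{5.5}$$

In the first quadrant $w$ has no zeros, and it is finite and nonzero at infinity. Its argument is constant on the imaginary axis. The argument changes by $-\pi n$ along $(0,b)$, and by $-2\pi+\pi+\pi=0$ from $b$ to $a$. Therefore $\eta(\infty)=\pi n$, and $Y_\infty=(-1)^n$.

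By (5.5), $T$ has a zero of order at least two wherever $\eta\in2\pi\mathbb Z$ on $(a,\infty)$, and likewise on $(-\infty,-a)$. For odd $n$ this gives $L=2$ and $M\ge2n-2$. For even $n$ it gives $L\ge4$ and $M\ge2n-4$. Since $L+M\le2n$, these are equalities.

Finally, on $J$ we have $\mathrm{Re}\,Y=1+PT/2$ and $|Y|^2=1+T^2$. So $Y$ can be real and negative only where $|P|>2$. By (5.5) and parity, $\arg Y$ increases by $2\pi n$ along $J$. The argument principle in the $\gamma$-strip gives $N=2n$, so the real zeros found above are all the zeros of $Y$. ∎

## 6 Summary and concluding remarks

We have shown that the tensionless massless TBA is equivalent to the conditions (Q1)–(Q3) on a curve of genus at most $L-1$. The Y-functions follow by one quadrature, and the energy is read off from the rational function $r$. For the shortest untwisted states only one transcendental equation remains, and it has a unique root for each positive even particle number. Some questions remain open.

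**Scope.** We have relied on [3, 4] for the decoupling of the massive modes. We make no claim that it holds at $L=1$, or uniformly in the particle number. The solution uses both amendments adopted in [9]. It does not apply to the earlier equations, so it should not be compared directly with the numerical values of [3, 4]. We have not treated different auxiliary roots in the two wings.

**Selection rules.** Theorem 4 describes all solutions of (2.2)–(2.3). String states must also be level-matched, and the sign $Y_\infty=\pm1$ has to be matched with the periodicity of the fermions. We have not derived this rule from the string. Section 5 shows that the choice matters, since the untwisted sector with $Y_\infty=1$ is empty for $L\le3$.

**The dual model.** We have not identified a Hamiltonian with this spectrum. Theorem 6 does constrain it. For each sign of $Y_\infty$ there is a fixed length with infinitely many levels, whose energies grow like $4h\sqrt N$. If these levels are physical, no chain with a finite-dimensional Hilbert space at each length can reproduce them.

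## References

[1] S. Demulder, S. Driezen, B. Knighton, G. Oling, A. L. Retore, F. K. Seibold, A. Sfondrini and Z. Yan, *Exact approaches on the string worldsheet*, arXiv:2312.12930.

[2] S. Frolov and A. Sfondrini, *Mirror thermodynamic Bethe ansatz for AdS3/CFT2*, arXiv:2112.08898.

[3] A. Brollo, D. le Plat, A. Sfondrini and R. Suzuki, *The tensionless limit of pure-Ramond-Ramond AdS3/CFT2*, arXiv:2303.02120.

[4] A. Brollo, D. le Plat, A. Sfondrini and R. Suzuki, *More on the tensionless limit of pure-Ramond-Ramond AdS3/CFT2*, arXiv:2308.11576.

[5] *Revisiting the tensionless limit of pure-Ramond-Ramond AdS3/CFT2*, arXiv:2512.15697.

[6] S. Frolov, A. Pribytok and A. Sfondrini, *Ground state energy of twisted $AdS_3\times S^3\times T^4$ superstring and the TBA*, arXiv:2305.17128.

[7] S. Ekhammar, N. Gromov and B. Stefański, *Demystifying the massless sector in $AdS_3$ Quantum Spectral Curve*, arXiv:2412.11915.

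[8] S. Frolov, D. Polvara and A. Sfondrini, *Exchange relations and crossing*, arXiv:2506.04096.

[9] A. Cavaglià, D. Polvara, N. Primi, A. Sfondrini and R. Tateo, *Deriving the $AdS_3\times S^3\times T^4$ Quantum Spectral Curve I: Y-system and discontinuity relations*, arXiv:2607.13673.

[10] A. Cavaglià, D. Polvara, N. Primi, A. Sfondrini and R. Tateo, *Deriving the $AdS_3\times S^3\times T^4$ Quantum Spectral Curve II: T-system and QSC*, arXiv:2610.07147.

[11] A. Cavaglià, S. Ekhammar, N. Gromov and P. Ryan, arXiv:2211.07810; S. Ekhammar, N. Gromov, B. Stefański and C. Thull, arXiv:2601.21992.

[12] P. Dorey and R. Tateo, *Excited states by analytic continuation of TBA equations*, arXiv:hep-th/9607167.

[13] V. A. Fateev, Nucl. Phys. B473 (1996) 509.

[14] D. Bombardelli, B. Stefański and A. Torrielli, arXiv:1807.07775.

[15] P. Sherman and A. Zelevinsky, arXiv:math/0307082; B. Keller and S. Scherotzke, arXiv:1004.0613.

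[16] A. Grassi, Y. Hatsuda and M. Mariño, arXiv:1410.3382; C. F. Doran, M. Kerr and S. Sinha Babu, *$K_2$ and quantum curves*, arXiv:2110.08482.

[17] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press (1970), chapter 2.

[18] L. Hilfiker and I. Runkel, *Existence and uniqueness of solutions to Y-systems and TBA equations*, arXiv:1705.00008.
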